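\documentclass[11pt]{article}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ps}{2^{[n]}}

\begin{document}

\title{A short proof of the lower bound for saturated families of sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A family of subsets of $[n]$ is $s$-\emph{saturated} if it is maximal among the families without $s$ pairwise disjoint members. Buci\'c, Letzter, Sudakov and Tran proved that such a family has at least $(1-1/s)2^n$ members. They deduced this from a sharp multipartite inequality, for which they gave two proofs.

In this note we give a simpler proof of the multipartite inequality. To each set missing from one of the families we attach a multilinear polynomial and a point of $\{0,1,\ldots,s\}^n$, and observe that the matrix of evaluations is triangular.
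\end{abstract}

\section{Introduction}

A saturation problem asks how small a structure can be if it avoids some configuration and is maximal subject to doing so. Here the structures are subfamilies of $\ps$, the power set of $[n]=\{1,\ldots,n\}$, and the configuration consists of $s$ pairwise disjoint sets, where $s\ge 2$.

A family $\F\subseteq\ps$ is \emph{$s$-saturated} if it has no $s$ pairwise disjoint members, while every strictly larger subfamily of $\ps$ does. As usual, the empty set counts as disjoint from itself, so $\emptyset\notin\F$. When discussing $s$-saturated families we assume that $n\ge s-1$, since for smaller $n$ the only such family is $\ps\setminus\{\emptyset\}$.

The $2$-saturated families are the maximal intersecting families, and it is classical that all of them have size $2^{n-1}$. For general $s$, the sets that meet $[s-1]$ form an $s$-saturated family, and Erd\H{o}s and Kleitman predicted in 1974 that there is no smaller one.

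\begin{conj}[Erd\H{o}s, Kleitman \cite{ek}]\label{conj:ek}
Every $s$-saturated family $\F\subseteq\ps$ satisfies $|\F|\ge(1-2^{-(s-1)})2^n$.
\end{conj}

For a long time the best lower bound was $2^{n-1}$, and Frankl and Tokushige \cite{ft} singled out the problem of improving the constant $1/2$. This was achieved in 2018.

\begin{thm}[Buci\'c, Letzter, Sudakov, Tran \cite{blst}]\label{thm:main}
Every $s$-saturated family $\F\subseteq\ps$ satisfies $|\F|\ge(1-1/s)2^n$.
\end{thm}

Theorem~\ref{thm:main} comes from a statement about $s$ possibly different families. A sequence $\F_1,\ldots,\F_s\subseteq\ps$ is \emph{cross dependent} if no sets $A_1\in\F_1,\ldots,A_s\in\F_s$ are pairwise disjoint. It is \emph{cross saturated} if it is cross dependent and ceases to be so whenever one of the families is enlarged.

\begin{thm}[Buci\'c, Letzter, Sudakov, Tran \cite{blst}]\label{thm:cross}
Every cross saturated sequence $\F_1,\ldots,\F_s\subseteq\ps$ satisfies $|\F_1|+\ldots+|\F_s|\ge(s-1)2^n$.
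\end{thm}

Equality holds when one family is empty and the others are $\ps$. Our purpose is to give a simpler proof of Theorem~\ref{thm:cross}, and hence of Theorem~\ref{thm:main}.

There are two proofs in \cite{blst}. Both take the $s-1$ disjoint sets that prevent a given set from being added to $\F_i$ and merge them into two blocks, those with index below $i$ and those with index above $i$. The first proof then applies a correlation inequality of Talagrand \cite{talagrand}, proved by induction on $n$, and shows that certain auxiliary families are disjoint. The second encodes the two blocks as a polynomial function on $\{0,1\}^n$. It uses a leading term argument for polynomials with the same index $i$, and an orthogonality argument for those with different indices. Recently Ge, Wang and Xu \cite{gwx} refined both approaches, keeping the division into two blocks. In particular, they replaced $1/s$ in Theorem~\ref{thm:main} by $1/(s+(s-2)\Omega(\log n/n))$; an improvement of this type had been announced in \cite{blst}.

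Like the second proof in \cite{blst}, ours bounds the number of missing sets by the dimension of the space of multilinear polynomials. The new idea is to evaluate outside the Boolean cube, giving each family its own number. The $s-1$ disjoint sets can then be recorded as a \emph{point}, with no merging, and the polynomial depends only on the missing set and its index. One evaluation handles all pairs of missing sets, so neither a correlation inequality nor an inner product is needed. The last step is the standard triangular criterion for linear independence (see \cite{bf}). Its use with products of the form $\prod_k(x_k-a_k)$ is familiar from the lower bound of Lov\'asz, Ne\v{s}et\v{r}il and Pultr \cite{lnp} on the product dimension of a graph. The proof below does not rely on any of these works.

\section{The proof}

A family is \emph{increasing} if it contains all supersets (in $[n]$) of its members.

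\begin{proof}[Proof of Theorem~\ref{thm:cross}]
Call a pair $(i,A)$, where $i\in[s]$ and $A\subseteq[n]$, \emph{missing} if $A\notin\F_i$. We have to show that there are at most $2^n$ missing pairs. Cross saturation gives two facts.
\begin{itemize}
\item[(a)] For every missing pair $(i,A)$ there are pairwise disjoint sets $A_1,\ldots,A_s$ with $A_i=A$ and $A_j\in\F_j$ for all $j\ne i$.
\item[(b)] Every $\F_i$ is increasing.
\end{itemize}
Indeed, (a) says that $A$ cannot be added to $\F_i$. If (b) failed, then some $A\notin\F_i$ would have a subset in $\F_i$, and putting this subset in place of $A_i$ in (a) would contradict cross dependence.

For each missing pair $(i,A)$, fix sets $A_1,\ldots,A_s$ as in (a). Let $v_{i,A}\in\R^n$ be the point whose $k$th coordinate is $j$ if $k\in A_j$, and $0$ if $k$ lies in none of these sets. Let
\[
P_{i,A}(x)=\prod_{k\in[n]\setminus A}(x_k-i).
\]
If $(j,B)$ is also a missing pair, then $P_{j,B}(v_{i,A})\ne0$ exactly when no coordinate of $v_{i,A}$ outside $B$ equals $j$, that is, when $A_j\subseteq B$. For $j\ne i$ this is impossible by (b), because $A_j\in\F_j$ and $B\notin\F_j$. Hence
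\begin{equation}\label{eq:key}
P_{j,B}(v_{i,A})\ne0\quad\Longleftrightarrow\quad j=i\ \text{ and }\ A\subseteq B.
\end{equation}

It follows that the polynomials $P_{j,B}$, indexed by the missing pairs, are linearly independent. Indeed, given a non-trivial relation $\sum\alpha_{j,B}P_{j,B}=0$, choose $(i,A)$ with $\alpha_{i,A}\ne0$ and $|A|$ as large as possible. By \eqref{eq:key}, exactly one term of the sum is non-zero at $v_{i,A}$, a contradiction. All these polynomials lie in the span of the $2^n$ monomials $\prod_{k\in S}x_k$, $S\subseteq[n]$, so there are at most $2^n$ missing pairs.
\end{proof}

Theorem~\ref{thm:main} is the case of $s$ equal families, as noted in \cite{blst}. We include the routine check.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every $A\notin\F$ is disjoint from some $s-1$ pairwise disjoint members of $\F$. For $A\ne\emptyset$ this is the maximality of $\F$. For $A=\emptyset$, use the members found for any non-empty set outside $\F$, or $s-1$ singletons if there is no such set. Thus $\F_1=\ldots=\F_s=\F$ is cross saturated, and Theorem~\ref{thm:cross} gives $s|\F|\ge(s-1)2^n$.
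\end{proof}

\section{Conclusion}

We close with two comments.

First, our proof uses cross dependence only to obtain (a) and (b), whereas both proofs in \cite{blst} use it again to separate different indices. We have therefore proved a more general statement.

\begin{prop}\label{prop:general}
If $\F_1,\ldots,\F_s\subseteq\ps$ satisfy \textup{(a)} and \textup{(b)}, then $|\F_1|+\ldots+|\F_s|\ge(s-1)2^n$, whether or not the sequence is cross dependent.
\end{prop}

This freedom is useful when passing to a smaller ground set. Let $\F\subseteq\ps$ be $s$-saturated, and so increasing, and let $1\le k\le\min\{s,n\}$. For $i\in[s]$ put
\[
T_i=\{t\in[k]:t\ge i\}\qquad\text{and}\qquad\F_i=\{A\subseteq[n]\setminus[k]:A\cup T_i\in\F\}.
\]
These families are increasing on the ground set $[n]\setminus[k]$. If $A\notin\F_i$, take $s-1$ pairwise disjoint members of $\F$ that avoid $A\cup T_i$. Label each one that meets $[k]$ by its least element, which is smaller than $i$, and give the unused labels in $[s]\setminus\{i\}$ to the others. The member labelled $j$ meets $[k]$ in a subset of $T_j$, so deleting $[k]$ from it leaves a member of $\F_j$. Hence (a) holds, and Proposition~\ref{prop:general} gives
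\[
|\F_1|+\ldots+|\F_s|\ge(s-1)2^{n-k}.
\]
The case $k=1$ is equivalent to the inequality that Ge, Wang and Xu \cite[Section~3]{gwx} derive from Talagrand's inequality and then combine with the Kahn--Kalai--Linial theorem \cite{kkl} to obtain their bound. For $k\ge2$ the sequence need not be cross dependent: take $s=3$, $n=5$, $k=2$, and let $\F$ consist of the sets of size at least $2$.

Second, to our knowledge Conjecture~\ref{conj:ek} is still open, and we do not improve the known bounds on it. Since Theorem~\ref{thm:cross} is sharp, any improvement must use the fact that the $s$ families coincide. In that case the sets in (a) can be relabelled freely, so each missing set supplies many evaluation points. It would be interesting to know whether these can be used to find more than $s$ independent polynomials per missing set.

\end{document}
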